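\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{question}{Question}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Der}{Der}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}

\title{The existence of approximate lattices in Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Approximate lattices are discrete approximate subgroups of finite co-volume. Their main source is Meyer's cut-and-project construction, which turns a lattice of a product $G\times H$ into a model set in $G$. Approximate lattices that are not commensurable with model sets are known to exist, but the known examples lie in groups that contain model sets as well.

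We show that there are connected Lie groups $G$ that contain uniform approximate lattices although no product $G\times H$ contains a lattice. These groups contain no model set and no strong approximate lattice. The examples come from a solution of the existence problem in two classes of Lie groups, neither of which is assumed linear. Every connected reductive Lie group contains a uniform approximate lattice. A connected Lie group with simply connected nilpotent radical and no compact simple quotient contains an approximate lattice if and only if the Lie algebra of its radical is defined over a number field.
\end{abstract}

\maketitle

\section{Introduction}

A subset $\Lambda$ of a group $G$ is a \emph{$K$-approximate subgroup} if $e\in\Lambda=\Lambda^{-1}$ and $\Lambda^2$ is covered by $K$ left translates of $\Lambda$. Suppose that $G$ is locally compact and second countable. Following Hrushovski \cite{Hru}, we call an approximate subgroup $\Lambda$ an \emph{approximate lattice} if it is uniformly discrete and $\Lambda\mathcal F=G$ for a Borel set $\mathcal F$ of finite Haar measure. It is \emph{uniform} if $\mathcal F$ can be taken compact. A \emph{strong} approximate lattice, in the sense of Bj\"orklund and Hartnick \cite{BH}, is a uniformly discrete approximate subgroup whose orbit closure in the space of closed subsets of $G$ carries an invariant probability measure that gives no mass to $\emptyset$.

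The basic examples go back to Meyer \cite{Mey}. Take a locally compact group $H$, a lattice $\Gamma\subset G\times H$ and a compact symmetric neighbourhood of the identity $W\subset H$. The projection to $G$ of $\Gamma\cap(G\times W)$ is called a \emph{model set}. Thus $G$ has a model set precisely when it is a direct factor of a group with a lattice.

The existence problem asks which groups contain approximate lattices. For lattices, the classical answers are Borel's theorem for semi-simple groups and Malcev's criterion for nilpotent groups, see \cite{Bor,Rag}. Bj\"orklund and Hartnick began the study of the problem for approximate lattices, and found nilpotent groups that have model sets but no lattices \cite{BH}. Machado then solved it for simply connected nilpotent groups \cite{MacNil}, and described the approximate lattices of linear algebraic groups \cite{MacLin}. Quasi-morphisms give rise to approximate lattices that are not commensurable with any model set \cite{Hru}, nor with any strong approximate lattice \cite{MacDef}. However, these are obtained by twisting a model set of the same ambient group. To our knowledge, it has remained open whether every group that contains an approximate lattice contains a model set. We show that the answer is negative.

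We call a connected Lie group \emph{reductive} if its Lie algebra is the direct sum of an abelian and a semi-simple Lie algebra.

\begin{theorem}\label{Theorem: reductive}
Let $G$ be a connected reductive Lie group.
\begin{enumerate}
\item $G$ contains a uniform approximate lattice.
\item The following are equivalent:
\begin{enumerate}
\item the commutator subgroup $[G,G]$ is closed;
\item $G$ contains a uniform lattice;
\item $G\times H$ contains a uniform lattice for some locally compact group $H$.
\end{enumerate}
\item If the Lie algebra of $G$ has no ideal isomorphic to $\mathfrak{su}(n,1)$, $n\geq 1$, then these conditions are also equivalent to each of the following:
\begin{enumerate}
\item[(d)] $G$ contains a strong approximate lattice;
\item[(e)] $G\times H$ contains a lattice for some locally compact group $H$.
\end{enumerate}
\end{enumerate}
\end{theorem}

Part (1) extends Borel's theorem to a class of groups in which, by part (2), it fails for lattices. The construction behind it also yields a criterion that contains both the semi-simple and the nilpotent case.

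\begin{theorem}\label{Theorem: criterion}
Let $G$ be a connected Lie group whose radical $N$ is nilpotent and simply connected.
\begin{enumerate}
\item If the Lie algebra of $N$ has a basis whose structure constants are algebraic numbers, then $G$ contains an approximate lattice.
\item If $G/N$ has no compact factors, then the converse holds.
\end{enumerate}
\end{theorem}

Let us comment on the proofs and on what they owe to earlier work. The existence statements start from an arithmetic model set in the universal cover $\tilde G$. Its image in $G$ need not be discrete, and we repair this by discarding the points on which a quasi-morphism is large. Cutting out approximate subgroups with quasi-morphisms is the idea behind the examples of \cite{Hru,MacDef}; here it serves to pass from one ambient group to another. For real algebraic groups no such step is needed, and Theorem \ref{Theorem: criterion}(1) is then the usual arithmetic construction.

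The obstruction in Theorem \ref{Theorem: reductive} comes from discontinuous characters of the abelianisation of $\tilde G$. We restrict them to a lattice in $\tilde G\times H$ and induce, as in Kazhdan's proof that property (T) passes to lattices. Strong approximate lattices are reached through Machado's generalisation of Meyer's theorem \cite{MacDef}.

Theorem \ref{Theorem: criterion}(2) is reduced to \cite{MacNil} by an analogue of a theorem of Auslander and Wang. Analogues of this kind are due to Machado \cite{MacClosed,MacLin}. We include a short proof of the version we need.

\subsection{Groups without model sets}
Let $S$ be the universal cover of $\Sp_4(\R)$, and let $z$ generate the infinite cyclic kernel of $S\to\Sp_4(\R)$. For $\theta\in\R$, set
$$G_\theta:=(\R\times S)\big/\big\langle (1,e),(\theta,z)\big\rangle .$$
This is a central extension of $\Sp_4(\R)$ by a circle.

\begin{corollary}\label{Corollary: example}
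If $\theta$ is irrational, then $G_\theta$ contains a uniform approximate lattice, but it contains no model set and no strong approximate lattice. These groups fall into continuum many isomorphism classes.
\end{corollary}

Our results do not solve the existence problem for all connected Lie groups. In particular, we give no criterion when the radical is not nilpotent. Our examples are also never linear, which suggests the following.

\begin{question}
Suppose that a connected Lie group has a faithful finite-dimensional representation and contains an approximate lattice. Does it contain a model set?
\end{question}

\subsection{Outline of the paper}
We collect standard facts and the results we quote in \S\ref{Section: preliminaries}. In \S\ref{Section: construction} we build approximate lattices, proving part (1) of both theorems. In \S\ref{Section: obstruction} we establish the obstruction to the existence of model sets. In \S\ref{Section: radical} we intersect approximate lattices with the radical. The proofs are concluded in \S\ref{Section: conclusion}.

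\section{Preliminaries}\label{Section: preliminaries}

\subsection{Approximate subgroups}
Translates and cosets are always left translates and left cosets. The following lemma is well known.

\begin{lemma}\label{Lemma: intersection}
Let $X,Y_1,Y_2$ be subsets of a group. If $X$ is covered by $K_i$ translates of $Y_i$ for $i=1,2$, then $X$ is covered by $K_1K_2$ translates of $Y_1^{-1}Y_1\cap Y_2^{-1}Y_2$. In particular, if $\Lambda_i$ is a $K_i$-approximate subgroup for $i=1,2$, then $\Lambda_1^2\cap\Lambda_2^2$ is a $(K_1K_2)^3$-approximate subgroup.
\end{lemma}

\begin{proof}
If $x\in f_1Y_1\cap f_2Y_2$, then $f_1Y_1\cap f_2Y_2\subset x(Y_1^{-1}Y_1\cap Y_2^{-1}Y_2)$. This gives the first claim. For the second, take $X=\Lambda_1^4\cap\Lambda_2^4$ and $Y_i=\Lambda_i$.
\end{proof}

A subset of a locally compact group is \emph{locally finite} if it meets every compact set in a finite set. Every power of an approximate subgroup $\Lambda$ is covered by finitely many translates of $\Lambda$. Hence $\Lambda$ is uniformly discrete if and only if it is locally finite, and then so are all its powers.

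\subsection{Finite co-volume}
We write $\mu_G$ for a left Haar measure on $G$. A Borel set $B\subset G$ is \emph{$\Lambda$-small} if $BB^{-1}\cap\Lambda^2\subset\{e\}$.

\begin{lemma}[{Hrushovski, \cite[Appendix A]{Hru}}]\label{Lemma: small sets}
A locally finite approximate subgroup $\Lambda$ of a second countable locally compact group $G$ is an approximate lattice if and only if $\mu_G$ is bounded on $\Lambda$-small sets.
\end{lemma}

We record two consequences.

\begin{lemma}\label{Lemma: model sets}
Let $G$ and $H$ be second countable locally compact groups, $\Gamma\subset G\times H$ a lattice and $W\subset H$ a compact symmetric neighbourhood of the identity. Then the projection $\Lambda$ of $\Gamma\cap(G\times W^2)$ to $G$ is an approximate lattice.
\end{lemma}

\begin{proof}
It is an approximate subgroup by Lemma \ref{Lemma: intersection}, and it is locally finite because $\Gamma$ is discrete. Choose a non-empty open set $U\subset W$ such that $\Gamma\cap(\{e\}\times UU^{-1})$ is trivial. If $B$ is $\Lambda$-small, then the sets $\gamma(B\times U)$, $\gamma\in\Gamma$, are pairwise disjoint. So $\mu_G(B)\mu_H(U)$ is at most the co-volume of $\Gamma$.
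\end{proof}

\begin{lemma}\label{Lemma: closed subgroups}
Let $\Lambda$ be an approximate lattice in a unimodular connected Lie group $G$, and let $L\subset G$ be a closed subgroup.
\begin{enumerate}
\item If $\Lambda\subset L$, then $G/L$ has a $G$-invariant probability measure.
\item If $L$ is normal and the image of $\Lambda$ in $G/L$ is locally finite, then $\Lambda^2\cap L$ is an approximate lattice in $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\sigma:L\backslash G\to G$ be a Borel section that sends compact sets to relatively compact sets. By uniqueness of the Haar measure of $L$, there is a measure $\nu$ on $L\backslash G$ with
$$\mu_G(B\sigma(E))=\mu_L(B)\,\nu(E)$$
for all Borel sets $B\subset L$ and $E\subset L\backslash G$. It is positive on non-empty open sets.

(1) Let $B\subset L$ be a $\Lambda$-small compact neighbourhood of the identity in $L$. Since $\Lambda^2\subset L$, the set $B\ell\,\sigma(L\backslash G)$ is $\Lambda$-small for every $\ell\in L$. By Lemma \ref{Lemma: small sets}, the quantity $\mu_L(B\ell)\nu(L\backslash G)$ is bounded independently of $\ell$. So $\nu$ is finite and $L$ is unimodular. As $G$ is unimodular too, $L\backslash G$ has an invariant Radon measure, and by Weil's formula this measure is proportional to $\nu$.

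(2) The set $\Lambda_L:=\Lambda^2\cap L$ is a locally finite approximate subgroup of $L$. Choose a non-empty open set $E\subset G/L$ such that $EE^{-1}$ meets the image of $\Lambda^2$ only in the identity. If $B\subset L$ is $\Lambda_L$-small, then $B\sigma(E)$ is $\Lambda$-small. Hence $\mu_L(B)\nu(E)$ is bounded, and Lemma \ref{Lemma: small sets} applies.
\end{proof}

\subsection{Structure theorems}
We use three results on approximate subgroups.

\begin{theorem}[{Machado, \cite[Theorem 1.1(1)]{MacDef}}]\label{Theorem: strong}
If $\Lambda$ is a strong approximate lattice in a second countable locally compact group $G$, then $\Lambda^8$ contains a model set. In particular, $G\times H$ contains a lattice for some locally compact group $H$.
\end{theorem}

\begin{theorem}[Bj\"orklund--Hartnick; Machado]\label{Theorem: nilpotent}
If a simply connected nilpotent Lie group contains an approximate lattice, then its Lie algebra has a basis whose structure constants are algebraic numbers.
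\end{theorem}

For uniform approximate lattices, Theorem \ref{Theorem: nilpotent} is proved in \cite{MacNil}. In general, an approximate lattice is also one in the sense of \cite{BH} by \cite[Theorem 1.1(3)]{MacDef}, and in nilpotent groups these are uniform by \cite{BH}.

\begin{theorem}[Breuillard--Green--Tao, \cite{BGT}]\label{Theorem: BGT}
A finite $K$-approximate subgroup of $\GL_d(\CC)$ is covered by a number of cosets of a nilpotent subgroup that is bounded in terms of $K$ and $d$.
\end{theorem}

\subsection{Quasi-morphisms}
A map $\rho$ from a group to a finite-dimensional normed real vector space is a \emph{quasi-morphism} if its \emph{defect} $\sup_{g,h}\|\rho(gh)-\rho(g)-\rho(h)\|$ is finite. It is \emph{homogeneous} if $\rho(g^n)=n\rho(g)$ for all $g$ and all $n\in\Z$. In that case $\rho(gh)=\rho(g)+\rho(h)$ whenever $g$ and $h$ commute.

\begin{theorem}[{\cite{GW}, \cite[\S 7]{BIW}}]\label{Theorem: rotation}
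Let $S$ be a simply connected semi-simple Lie group. There are $r\geq0$ and a continuous homogeneous quasi-morphism $\rho_S:S\to\R^r$ that maps the centre $Z(S)$ onto a lattice of $\R^r$, with finite kernel.
\end{theorem}

The coordinates of $\rho_S$ are the rotation numbers of the simple factors with infinite centre, that is, of the factors of Hermitian type.

\section{Approximate lattices in central quotients}\label{Section: construction}

The next proposition transfers approximate lattices between two quotients of the same group. Note that no relation between $D$ and $D'$ is required. In our applications the subgroup $DD'$ may fail to be discrete.

\begin{proposition}\label{Proposition: transfer}
Let $\tilde G$ be a connected Lie group, $\rho:\tilde G\to E$ a continuous homogeneous quasi-morphism, and $D,D'$ discrete central subgroups of $\tilde G$. Suppose that:
\begin{enumerate}
\item $\{d\in D:\|\rho(d)\|\leq t\}$ is finite for all $t>0$;
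\item $\rho(D')$ spans $E$;
\item there is an approximate lattice $\Lambda\subset\tilde G$ with $\Lambda D'=\Lambda$.
\end{enumerate}
Then $\tilde G/D$ contains an approximate lattice, which is uniform if $\Lambda$ is.
\end{proposition}

\begin{proof}
Composing $\rho$ with a linear projection onto the span of $\rho(D)$ preserves the hypotheses. So we may assume that both subgroups $\rho(D)$ and $\rho(D')$ span $E$. Choose $r>0$ such that every point of $E$ is at distance less than $r$ from each of them. Let $\delta$ be the defect of $\rho$, and define
$$T:=\{g\in\tilde G:\|\rho(g)\|<r\}.$$
This is an open symmetric neighbourhood of the identity. Since $\rho(dg)=\rho(d)+\rho(g)$ for central $d$, we have $DT=D'T=\tilde G$.

On $T^2$ we have $\|\rho\|\leq 2r+\delta$. So if $T^2$ meets $dT$ for some $d\in D$, then $\|\rho(d)\|\leq 3r+\delta$, and by (1) there are finitely many such $d$. Thus $T$ is an approximate subgroup. By Lemma \ref{Lemma: intersection}, so is
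$$\Sigma:=\Lambda^2\cap T^2 .$$
Let $\pi:\tilde G\to\tilde G/D$ be the quotient map. We claim that the approximate subgroup $\pi(\Sigma)$ is an approximate lattice.

Every compact subset of $\tilde G/D$ lies in $\pi(C)$ for some compact $C\subset\tilde G$. As $\rho$ is bounded on $C$ and on $T^2$, (1) shows that $T^2$ meets $dC$ for only finitely many $d\in D$. Since $\Lambda^2$ is locally finite, $\Sigma\cap DC$ is finite. Hence $\pi(\Sigma)$ is locally finite.

Now let $\mathcal F$ be a Borel set of finite measure with $\Lambda\mathcal F=\tilde G$. Partition it into Borel sets $\mathcal F_d\subset dT$, $d\in D'$, and set $\mathcal F':=\bigcup_{d}d^{-1}\mathcal F_d$. Then $\mathcal F'$ has finite measure and lies in $T$. Moreover $\Lambda\mathcal F'=\tilde G$, by (3). If $\mathcal F$ is compact, then finitely many of the open sets $dT$ cover it, so we can arrange that $\mathcal F'$ is relatively compact.

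Write $g\in T$ as $g=\lambda f$ with $\lambda\in\Lambda$ and $f\in\mathcal F'$. Then $\lambda=gf^{-1}\in T^2$, so $\lambda\in\Sigma$. Therefore
$$\tilde G/D=\pi(T)=\pi(\Sigma)\,\pi(\mathcal F').$$
As $\pi$ is a covering map, $\pi(\mathcal F')$ is a Borel set of finite measure. It is relatively compact if $\mathcal F'$ is.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Theorem: reductive}(1)]
Write $G=\tilde G/D$, where $\tilde G=\R^n\times S$, the group $S$ is simply connected and semi-simple, and $D$ is a discrete subgroup of $\R^n\times Z(S)$. By Borel's theorem \cite{Bor}, $S/Z(S)$ has a uniform lattice. Its preimage $\Gamma_S$ is a uniform lattice of $S$ containing $Z(S)$. Set
$$\Lambda:=\Z^n\times\Gamma_S,\qquad D':=\Z^n\times Z(S),\qquad \rho(v,s):=(v,\rho_S(s)).$$
By Theorem \ref{Theorem: rotation}, $\rho$ is a proper map on $\R^n\times Z(S)$, hence on $D$, and $\rho(D')$ spans $\R^n\times\R^r$. So Proposition \ref{Proposition: transfer} applies.
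\end{proof}

For Theorem \ref{Theorem: criterion} we first extend the arithmetic structure from the radical to the whole Lie algebra.

\begin{lemma}\label{Lemma: number field}
Let $\mathfrak g=\mathfrak n\rtimes\mathfrak s$ be a real Lie algebra with $\mathfrak s$ semi-simple. If $\mathfrak n$ has a basis with algebraic structure constants, then there are a number field $k\subset\R$ and a Lie algebra $\mathfrak n_k\rtimes\mathfrak s_k$ over $k$ whose extension of scalars to $\R$ is isomorphic to $\mathfrak n\rtimes\mathfrak s$ as a semi-direct product.
\end{lemma}

\begin{proof}
Let $\mathbb A$ be the field of real algebraic numbers. The semi-simple algebra $\mathfrak s$ has a rational form \cite{Bor}. So the set $X$ of homomorphisms $\mathfrak s\to\Der(\mathfrak n)$ is a real algebraic set defined over $\mathbb A$. Since $\mathbb A$ is real closed, the $\mathbb A$-points are dense in $X$ for the Euclidean topology. By Whitehead's lemma, $H^1(\mathfrak s,\Der(\mathfrak n))=0$ at every point of $X$, so the orbits of $\Aut(\mathfrak n)$ on $X$ are open \cite{NR}. The given action is therefore conjugate to one defined over $\mathbb A$. Let $k$ be the field generated by the finitely many constants involved.
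\end{proof}

\begin{proof}[Proof of Theorem \ref{Theorem: criterion}(1)]
Write $G=\tilde G/D$ with $\tilde G$ simply connected. Since $N$ is simply connected, we have $\tilde G=N\rtimes S$, where $S$ is simply connected and semi-simple, and $D\cap N=\{e\}$. So $D$ projects injectively into $Z(S)$. Let $\rho$ be the composition of $\tilde G\to S$ with $\rho_S$. By Theorem \ref{Theorem: rotation}, it satisfies condition (1) of Proposition \ref{Proposition: transfer}.

Apply Lemma \ref{Lemma: number field} to the Lie algebra of $G$. Let $\mathbf N$ be the unipotent $k$-group with Lie algebra $\mathfrak n_k$, and let $\mathbf S$ be the simply connected semi-simple $k$-group with Lie algebra $\mathfrak s_k$. The action of $\mathfrak s_k$ integrates to an action of $\mathbf S$, and $\mathbf G:=\mathbf N\rtimes\mathbf S$ has no non-trivial characters. By the theorem of Borel and Harish-Chandra \cite{BHC}, its integral points form a lattice in $\mathbf G(\R)\times H$, where $H$ is the product of the groups $\mathbf G(k_v)$ over the other Archimedean places $v$ of $k$.

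Intersect this lattice with $\mathbf G(\R)^0\times H$ and take the preimage $\Gamma$ in $\tilde G\times H$. Then $\Gamma$ is a lattice containing $D'\times\{e\}$, where $D'$ is the kernel of the covering $\tilde G\to\mathbf G(\R)^0$. As $\mathbf S(\R)^0$ has finite centre, $D'$ is a finite index subgroup of $Z(S)$. This gives condition (2). The approximate lattice obtained from $\Gamma$ by Lemma \ref{Lemma: model sets} satisfies condition (3). So $G$ contains an approximate lattice.
\end{proof}

\section{Lattices in products and the commutator subgroup}\label{Section: obstruction}

In this section $G=\tilde G/D$ is any connected Lie group, with $\tilde G$ simply connected. The subgroup $[\tilde G,\tilde G]$ is closed, and $V:=\tilde G/[\tilde G,\tilde G]$ is a real vector space. Let $a:\tilde G\to V$ be the quotient map and let $B_V$ be a closed ball about the origin of $V$. We call
$$P(G):=a(D)\subset V$$
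the \emph{period group} of $G$. It is finitely generated, because $D\cong\pi_1(G)$ is.

\begin{lemma}\label{Lemma: periods}
Let $P_0$ be a finite index subgroup of $P(G)$. The following are equivalent:
\begin{enumerate}
\item $[G,G]$ is closed;
\item $P(G)$ is discrete;
\item every homomorphism $\varphi:V\to\R$, continuous or not, is bounded on $P_0\cap B_V$.
\end{enumerate}
\end{lemma}

\begin{proof}
The preimage of $[G,G]$ in $\tilde G$ is $a^{-1}(P(G))$, and a countable subgroup of $V$ is closed if and only if it is discrete. So (1) and (2) are equivalent. Clearly (2) implies (3).

Assume (3). The group $P_0$ is free abelian of finite rank. Since $\R$ is divisible, the coordinate functions of a basis of $P_0$ extend to homomorphisms $V\to\R$. They are bounded on $P_0\cap B_V$, so this set is finite and $P_0$ is discrete. Finally $P(G)\subset\frac1mP_0$, where $m$ is the index of $P_0$.
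\end{proof}

Suppose now that $G\times H$ contains a lattice. A lattice meets every open subgroup in a lattice, and this preserves uniformity. So we may assume that $H$ is $\sigma$-compact. Let $\Gamma$ be the preimage of the lattice in $\mathcal G:=\tilde G\times H$. It is a lattice that contains the central subgroup $D=D\times\{e\}$.

Fix a Borel set $\Omega$ with $\mathcal G=\bigsqcup_{\gamma\in\Gamma}\Omega\gamma$, relatively compact if $\Gamma$ is uniform. Normalise the Haar measure so that $\Omega$ has measure $1$. For $g\in\mathcal G$ and $\omega\in\Omega$, write
$$g\omega=(g\cdot\omega)\,\beta(g,\omega),\qquad g\cdot\omega\in\Omega,\quad\beta(g,\omega)\in\Gamma .$$
Then $\omega\mapsto g\cdot\omega$ preserves the measure, and
\begin{equation}\label{Equation: cocycle}
\beta(gh,\omega)=\beta(g,h\cdot\omega)\,\beta(h,\omega).
\end{equation}
Given a homomorphism $\varphi:V\to\R$, define a homomorphism $f:\Gamma\to\R$ by $f(g,h):=\varphi(a(g))$. Since $\Gamma$ is countable, $f\circ\beta$ is measurable even when $\varphi$ is not.

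\begin{proposition}\label{Proposition: uniform obstruction}
Let $G$ be a connected Lie group. If $G\times H$ contains a uniform lattice for some locally compact group $H$, then $[G,G]$ is closed.
\end{proposition}

\begin{proof}
Take $\varphi$ and $f$ as above and define
$$\tau(g):=\int_\Omega f(\beta(g,\omega))\,d\omega\qquad(g\in\tilde G).$$
For $g$ in a compact set $C$, the element $\beta(g,\omega)$ lies in the finite set $\Gamma\cap\Omega^{-1}C\Omega$. So $\tau$ is well defined and bounded on compact sets. By \eqref{Equation: cocycle} it is a homomorphism. Hence $\tau=\bar\tau\circ a$ for a homomorphism $\bar\tau:V\to\R$ that is bounded on $B_V$.

For $d\in D$ we have $d\omega=\omega d$, so $\beta(d,\omega)=d$ and $\bar\tau(a(d))=\varphi(a(d))$. Thus $\varphi$ agrees with $\bar\tau$ on $P(G)$, and Lemma \ref{Lemma: periods} concludes.
\end{proof}

When $\Gamma$ is not uniform, the integral defining $\tau$ may diverge. We use property (T) in its place.

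\begin{proposition}\label{Proposition: obstruction}
Let $G$ be a connected reductive Lie group whose Lie algebra has no ideal isomorphic to $\mathfrak{su}(n,1)$, $n\geq1$. If $G\times H$ contains a lattice for some locally compact group $H$, then $[G,G]$ is closed.
\end{proposition}

\begin{proof}
Write $\tilde G=V\times S_1\times S_2$, where $S_1$ is the product of the simple factors with infinite centre and $S_2$ is the product of the others. The factors of $S_1$ are of Hermitian type, so by assumption they have real rank at least $2$. Hence $S_1$ has property (T), see \cite[\S 3.5]{BHV}. It follows that there are a compact set $Q\subset S_1$ and $0<\eta<1/2$ with the following property. In any unitary representation of $S_1$, a unit vector that is moved by at most $\eta$ by each element of $Q$ is moved by at most $1/2$ by each element of $S_1$.

Take $\varphi$ and $f$ as above. For $s\in\R$, let $\pi_s$ be the unitary representation of $\mathcal G$ by left translations on the space of measurable functions $\xi:\mathcal G\to\CC$ with
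$$\xi(x\gamma)=e^{-isf(\gamma)}\xi(x)\quad(x\in\mathcal G,\ \gamma\in\Gamma),\qquad\|\xi\|^2:=\int_\Omega|\xi|^2<\infty .$$
Let $\xi_s$ be the unit vector that equals $1$ on $\Omega$. We claim that for every compact set $C\subset\mathcal G$,
\begin{equation}\label{Equation: almost invariant}
\lim_{s\to0}\ \sup_{g\in C}\|\pi_s(g)\xi_s-\xi_s\|=0 .
\end{equation}
Indeed, we have
$$\|\pi_s(g)\xi_s-\xi_s\|^2=\int_\Omega\big|e^{-isf(\beta(g^{-1},\omega))}-1\big|^2\,d\omega .$$
Given $\epsilon>0$, choose a relatively compact Borel set $\Omega_0\subset\Omega$ of measure at least $1-\epsilon$. Fix $g\in C$. Outside a set of measure at most $2\epsilon$, both $\omega$ and $g^{-1}\cdot\omega$ belong to $\Omega_0$. For such $\omega$, the element $\beta(g^{-1},\omega)$ lies in the finite set $\Gamma\cap\Omega_0^{-1}C^{-1}\Omega_0$. If $M$ bounds $|f|$ on this finite set, the integral is at most $8\epsilon+s^2M^2$. This proves \eqref{Equation: almost invariant}.

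Apply \eqref{Equation: almost invariant} to $C=Q\cup B_V$. We obtain $s_0>0$ such that, for $|s|\leq s_0$, each element of $Q\cup B_V$ moves $\xi_s$ by at most $\eta$. By the choice of $Q$ and $\eta$,
\begin{equation}\label{Equation: displacement}
\|\pi_s(g)\xi_s-\xi_s\|\leq 1\qquad\text{for all }g\in B_V\times S_1\text{ and }|s|\leq s_0 .
\end{equation}

Since $S_2$ has finite centre, $D_0:=D\cap(V\times S_1)$ has finite index in $D$. An element $d\in D_0$ is central in $\mathcal G$ and belongs to $\Gamma$, so $\pi_s(d)$ is the scalar $e^{is\varphi(a(d))}$. If moreover $a(d)\in B_V$, then \eqref{Equation: displacement} gives
$$\big|e^{is\varphi(a(d))}-1\big|\leq1\qquad\text{for all }|s|\leq s_0 .$$
This forces $|\varphi(a(d))|\leq\pi/s_0$. So $\varphi$ is bounded on $a(D_0)\cap B_V$, and Lemma \ref{Lemma: periods} concludes.
\end{proof}

\section{Intersections with the radical}\label{Section: radical}

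We now turn to the necessity of the condition in Theorem \ref{Theorem: criterion}.

\begin{proposition}\label{Proposition: radical}
Let $G$ be a connected Lie group whose radical $N$ is nilpotent and simply connected, and suppose that $G/N$ has no compact factors. If $\Lambda$ is an approximate lattice in $G$, then $\Lambda^2\cap N$ is an approximate lattice in $N$.
\end{proposition}

\begin{proof}
The group $G$ is unimodular, because $N$ acts unipotently on the Lie algebra of $G$ and $G/N$ is perfect. Let $q:G\to G/N$ be the quotient map. Let $p:G\to\GL_d(\CC)$ be the composition of $q$ with the complexified adjoint representation of $G/N$. The Zariski closure $\mathbf S$ of $p(G)$ is connected and semi-simple.

Fix a compact symmetric neighbourhood of the identity $U\subset G$, and set
$$A:=\Lambda^2\cap NU^2 .$$
It suffices to show that $p(A)$ is finite. Indeed, $G/N\to p(G)$ is a covering map, so the relatively compact set $q(A)=q(\Lambda^2)\cap q(U)^2$ is then finite. As $U$ is arbitrary, $q(\Lambda)$ is locally finite, and Lemma \ref{Lemma: closed subgroups}(2) applies.

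\emph{Step 1: $A$ is an increasing union of finite $K$-approximate subgroups, for a fixed $K$.} Let $B_t\subset N$ be the closed ball of radius $t\geq1$ about $e$ for a left-invariant Riemannian metric. The volume of $B_t$ is comparable to a fixed power of $t$ \cite{Gui}. So for each $c\geq1$, the ball $B_{ct}$ is covered by a number of translates of $B_t$ that does not depend on $t$.

Set $W_t:=B_tU\cup UB_t$. The elements of a compact subset of $G$ act on $N$ by uniformly Lipschitz automorphisms, so $W_t^2\subset B_{ct}U^2$ for some constant $c$. Choose a finite set $F$ with $U^2\subset FU$. For the same reason, $B_{ct}F\subset FB_{c't}$ for some constant $c'$. Hence $W_t^2\subset FB_{c't}U$, and this set is covered by boundedly many translates of $B_tU$. Thus the $W_t$ are compact approximate subgroups with a constant independent of $t$.

By Lemma \ref{Lemma: intersection}, the sets $A_t:=\Lambda^2\cap W_t^2$ are finite $K$-approximate subgroups with $K$ independent of $t$. They increase with $t$, and their union is $A$.

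\emph{Step 2: $p(A)$ is covered by finitely many cosets of a Borel subgroup of $\GL_d(\CC)$.} By a theorem of Malcev \cite[Theorem 3.6]{Weh}, a solvable subgroup of $\GL_d(\CC)$ has a subgroup, of index bounded in terms of $d$, that fixes a complete flag. Combining this with Theorem \ref{Theorem: BGT}, we find $M$ such that for every $t\geq 1$ the set
$$X_t:=\{x\text{ a complete flag in }\CC^d:\ |p(A_t)x|\leq M\}$$
is non-empty. The sets $X_t$ are closed in the compact flag manifold, and they decrease with $t$. So they have a common point $x$. Then $|p(A)x|\leq M$, so $M$ cosets of the stabiliser of $x$ cover $p(A)$.

\emph{Step 3: $p(A)$ is finite.} Consider the connected algebraic subgroups of $\GL_d(\CC)$ of which finitely many cosets cover $p(A)$. By Lemma \ref{Lemma: intersection}, if $\mathbf L_1$ and $\mathbf L_2$ are two such subgroups, then so is $(\mathbf L_1\cap\mathbf L_2)^0$. Hence there is a smallest one, which we call $\mathbf L$. It is contained in $\mathbf S$, and it is solvable by Step 2.

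Take $\lambda\in\Lambda$. The set $\lambda A\lambda^{-1}$ lies in $\Lambda^4$ and in $N\lambda U^2\lambda^{-1}$. So it is covered by finitely many translates of $\Lambda$, and by finitely many translates of $NU$. By Lemma \ref{Lemma: intersection}, it is covered by finitely many translates of $A$. It follows that finitely many cosets of $p(\lambda)^{-1}\mathbf L\,p(\lambda)$ cover $p(A)$. By minimality this subgroup contains $\mathbf L$, and the two are equal because they are connected and have the same dimension.

Thus the closed subgroup $L:=\{g\in G:p(g)\text{ normalises }\mathbf L\}$ contains $\Lambda$. It also contains $\ker p$. By Lemma \ref{Lemma: closed subgroups}(1), $p(L)$ is a closed subgroup of finite co-volume in $p(G)$. As $p(G)$ has no compact factors, Borel's density theorem \cite[Chapter V]{Rag} shows that $p(L)$ is Zariski dense in $\mathbf S$. So $\mathbf L$ is a connected solvable normal subgroup of $\mathbf S$. It is therefore trivial, and $p(A)$ is finite.
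\end{proof}

\section{Conclusion of the proofs}\label{Section: conclusion}

\begin{proof}[Proof of Theorem \ref{Theorem: reductive}]
Part (1) was proved in \S\ref{Section: construction}, and we keep the notation of that proof.

Assume (a). By Lemma \ref{Lemma: periods}, the projection $P(G)$ of $D$ to $\R^n$ is discrete, so it lies in a lattice $\Delta\subset\R^n$. Then $\Delta\times\Gamma_S$ is a uniform lattice of $\tilde G$ that contains $D$. Its image in $G$ is a uniform lattice, which gives (b). Taking $H$ trivial shows that (b) implies (c), and (c) implies (a) by Proposition \ref{Proposition: uniform obstruction}. This proves (2).

A lattice is a strong approximate lattice, so (b) implies (d). By Theorem \ref{Theorem: strong}, (d) implies (e). Under the hypothesis of (3), Proposition \ref{Proposition: obstruction} shows that (e) implies (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{Theorem: criterion}]
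Part (1) was proved in \S\ref{Section: construction}. For (2), if $G$ contains an approximate lattice, then so does $N$ by Proposition \ref{Proposition: radical}. Theorem \ref{Theorem: nilpotent} concludes.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Corollary: example}]
The Lie algebra of $G_\theta$ is $\R\oplus\mathfrak{sp}_4(\R)$, so all parts of Theorem \ref{Theorem: reductive} apply. The period group is $\Z+\theta\Z$, which is not discrete when $\theta$ is irrational. By Lemma \ref{Lemma: periods}, condition (a) fails. So (d) and (e) fail, while $G_\theta$ contains a uniform approximate lattice by (1).

An isomorphism $G_\theta\to G_{\theta'}$ lifts to the universal covers. Hence $\Z+\theta'\Z=c(\Z+\theta\Z)$ for some real $c\neq0$, and so $\theta'\in\Q(\theta)$. Each isomorphism class therefore contains only countably many of the groups $G_\theta$.
\end{proof}

\end{document}
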